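\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\Q}{\mathbf Q}
\newcommand{\y}{\mathbf y}
\newcommand{\s}{\mathbf s}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\hf}{\widehat f}
\newcommand{\fQ}{f^{\mathbf Q}}
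\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tod}{\xrightarrow{d}}
\newcommand{\toP}{\xrightarrow{\P}}

\begin{document}

\title[Local bias conditions and optimal rates for cluster inference]
{Local bias conditions and optimal rates for\\ extremal $\ell^p$-blocks cluster inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster statistics of a regularly varying time series, such as the extremal index, can be estimated from the $k$ blocks with the largest $\ell^p$-norms. Buritic\'a and Wintenberger proved asymptotic normality of these estimators under $\beta$-mixing and uniform bias conditions, and left the analysis of the latter open. We improve their theorem in two ways. First, we prove it under strong mixing and a local condition which does not restrict the size of the bias. A single scalar bias condition is then necessary and sufficient for centring at the true value. The Hill estimator may be tuned at any relative rate, and we identify a missing term in the asymptotic variance. Second, for linear processes and moving maxima with random coefficients, we remove all mixing and block bias assumptions. If the shocks have second-order parameter $\rho$, in an explicit range, and the coefficients decay geometrically, then blocks centred at their peaks give a centred Gaussian limit for every $k\to\infty$ with $k=o(n^{2\rho/(2\rho+1)})$. No estimator does so, uniformly over the model, on a larger range. Disjoint blocks require $k=o(\sqrt n)$.
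\end{abstract}
\maketitle

\section{Introduction}

Let $(\X_t)$ be a stationary, regularly varying time series in $(\R^d,|\cdot|)$ with tail index $\alpha>0$. Its large values arrive in clusters. The shape of a cluster with a large $\ell^p$-norm is described by the $p$-cluster process $\Q^{(p)}$ of \cite{BMW}, and its magnitude by an independent variable $Y$ with $\P(Y>y)=y^{-\alpha}$, $y\ge1$. We want to estimate
\[
\fQ=\E[f_\alpha(Y\Q^{(p)})],
\]
where $f_\alpha$ is a shift-invariant functional which may depend on the tail index. The extremal index and the cluster size probabilities are of this form with $p=\alpha$.

Cut the sample $\X_1,\dots,\X_n$ into $m=\lfloor n/b\rfloor$ blocks $\B_j=\X_{[(j-1)b+1,jb]}$, and let $\ha$ be an estimator of $\alpha$. We treat two cases together: a \emph{fixed norm}, where we put $p(q)\equiv p\in(0,\infty]$, and the \emph{estimated norm}, where we put $p(q)=q$ and $p=\alpha$. The block estimator of \cite{BMW,BW} is
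\begin{equation}\label{eq:est}
\hf=\frac1k\sum_{j=1}^m f_{\ha}(\B_j/T)\,\one(\|\B_j\|_{p(\ha)}>T),
\end{equation}
where $T$ is the $(k+1)$-th largest of the norms $\|\B_j\|_{p(\ha)}$. The usual choice of $\ha$ is the Hill estimator
\begin{equation}\label{eq:hill}
\frac1{\ha}=\frac1{k'}\sum_{t=1}^n\log^+\big(|\X_t|/|\X|_{(k'+1)}\big).
\end{equation}

Buritic\'a and Wintenberger \cite[Theorem 3.2]{BW} proved that $\sqrt k(\hf-\fQ)$ is asymptotically normal when $k/k'\to\kappa<\infty$. They assume $\beta$-mixing with $m\beta_b\to0$, moments of order $2+\delta$, and a bias of order $o(k^{-1/2})$ uniformly over fixed neighbourhoods of the threshold and of $\alpha$. The bias conditions remain hypotheses in their applications to models, and their study is proposed as an open problem in \cite[Section 6.3]{BW}. Thus the theorem does not say how large $k$ may be, that is, how fast the estimator converges.

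Our first goal is a limit theorem under weaker assumptions. Theorem~\ref{thm:main} needs only strong mixing and uniformly integrable squares, it has no condition of the type $m\beta_b\to0$, and it covers all $\kappa\in[0,\infty]$. It puts no restriction on the size of the bias, only on its oscillation over windows of the width of the estimation error. Example~\ref{ex:loc} shows that this last condition cannot be omitted. We also find that estimating the norm adds an entropy term to the asymptotic variance when $\kappa>0$.

Our second goal is to determine the admissible $k$. We do this for a nonparametric class of shot-noise models, which contains ARMA processes and moving maxima. Its only second-order assumption concerns the tail of the independent shocks, through a parameter $\rho$. Theorem~\ref{thm:disjoint} gives explicit conditions on $(k,b)$ for \eqref{eq:est}, and Proposition~\ref{prop:barrier} shows that $k=o(\sqrt n)$ is necessary. Centring each block at its peak removes this barrier. By Theorem~\ref{thm:optimal}, the same Gaussian limit then holds on the whole range
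\begin{equation}\label{eq:kstar}
k=o(k^*),\qquad k^*=n^{2\rho/(2\rho+1)},
\end{equation}
and no estimator has a centred Gaussian limit, uniformly over the class, outside this range. As $\rho$ approaches one, the error improves from the order $n^{-1/4}$ to almost $n^{-1/3}$.

For clusters of exceedances, limit theorems for disjoint, sliding and runs estimators are given in \cite{DR,KS,DN,CK1,CK2}, under $\beta$-mixing. Tail array sums under strong mixing are studied in \cite{RLH}. With a deterministic threshold it is standard to centre at the pre-asymptotic mean; see \cite{DR}, and \cite{DJN}, where the effect of estimating $\alpha$ inside the functional is also computed. The difficulty in \eqref{eq:est} is that the threshold and the norm are random. We deal with this by the monotonicity argument that Ghosh \cite{Gh} used for sample quantiles, so that no entropy bound is needed. Windows anchored at their maximum are among the runs estimators of Cissokho and Kulik \cite{CK2}, who show that they have the same variance as blocks and report that they did not obtain a useful formula for their bias. The two sources of bias of disjoint blocks, namely clusters cut by a boundary and clusters sharing a block, are known for the classical estimators; see \cite{SW,Dr,ChK}. The approximation of a cluster by a single shock goes back to \cite{DaR}. The rate in \eqref{eq:kstar} is the one found by Hall and Welsh \cite{HW} for the tail index, and our lower bound adapts their two-point argument.

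Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:main} states the general theorem and compares it with \cite{BW}. Section~\ref{sec:stat} applies it to the classical indices, and Section~\ref{sec:models} treats the models. The proofs are in Appendices~\ref{app:lemmas}, \ref{app:main} and~\ref{app:models}.

\subsection{Notation}
For a sequence $\y=(\y_t)_{t\in\Z}$ we write $\|\y\|_p=(\sum_t|\y_t|^p)^{1/p}$, with the supremum for $p=\infty$, and $|\y|_{(1)}\ge|\y|_{(2)}\ge\cdots$ for its ordered moduli. Finite vectors are padded with zeros. The space $\tilde\ell^p$ is $\ell^p$ modulo shifts, with the quotient metric. We put
\[
\omega_{l,q}(\y)=|\y|_{(l)}^q/\|\y\|_q^q,\qquad
\cH_q(\y)=-\sum_{l\ge1}\omega_{l,q}(\y)\log\omega_{l,q}(\y).
\]
If $\|\y\|_{q_0}<\infty$ for some $q_0<q$, differentiation gives
\begin{equation}\label{eq:deriv}
\partial_q\log\|\y\|_q=-q^{-2}\cH_q(\y),\qquad
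\partial_q\omega_{l,q}=q^{-1}\omega_{l,q}(\log\omega_{l,q}+\cH_q).
\end{equation}
The index $n$ of the tuning sequences is suppressed, and limits are taken as $n\to\infty$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strong mixing}
Let $a_t$ be the supremum of $|\P(A\cap A')-\P(A)\P(A')|$ over $A\in\sigma(\X_i,i\le0)$ and $A'\in\sigma(\X_i,i\ge t)$. These strong mixing coefficients satisfy $a_t\le\beta_t$. For a real random variable $U$ let $U^*(z)=\inf\{y\ge0:\P(|U|>y)\le z\}$. If $U$ and $V$ are square integrable and measurable with respect to the first and the second $\sigma$-field, then Rio's inequality \cite[Theorem 1.1]{Rio} gives
\begin{equation}\label{eq:rio}
|\Cov(U,V)|\le4\int_0^{a_t}U^*(z)V^*(z)\,dz.
\end{equation}

\subsection{Regular variation and cluster processes}
Condition ${\bf RV}_\alpha$ means that, given $|\X_0|>y$, the series $(\X_t/y)$ converges in finite-dimensional distributions to $(Y\boldsymbol\Theta_t)$ as $y\to\infty$, with $\boldsymbol\Theta$ independent of $Y$; see \cite{BS}. When $\|\boldsymbol\Theta\|_\alpha<\infty$ a.s., put $\Q=\boldsymbol\Theta/\|\boldsymbol\Theta\|_\alpha$ and $c(p)=\E\|\Q\|_p^\alpha$. If $c(p)<\infty$, the law of $\Q^{(p)}$ is
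\begin{equation}\label{eq:change}
\P(\Q^{(p)}\in\cdot)=c(p)^{-1}\E\big[\|\Q\|_p^\alpha\one(\Q/\|\Q\|_p\in\cdot)\big].
\end{equation}
For block lengths $b\to\infty$ and levels $x\to\infty$ we use the following condition.

\medskip\noindent
${\bf CP}_p(x)$: We have $\P(\|\B_1\|_p>x)\sim c(p)\,b\,\P(|\X_0|>x)\to0$. Given $\|\B_1\|_p>x$, the block $\B_1/x$ converges in distribution to $Y\Q^{(p)}$ in $\tilde\ell^p$.

\medskip\noindent
This is the conclusion of \cite[Theorem 2.1]{BMW}. In \cite[Proposition 2.2]{BW} it is deduced from anti-clustering and small-values conditions, which are standing assumptions there.

\section{Limit theory for block estimators}\label{sec:main}

\subsection{Assumptions}
Assume ${\bf CP}_p(x)$ and put $v=\P(\|\B_1\|_p>x)$. As in \cite{BW}, the level and the number of blocks are linked by $k=\lfloor mv\rfloor\to\infty$. Let $f_q\ge0$ be measurable and shift-invariant for $q$ near $\alpha$. Write $f=f_\alpha$ and
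\[
\mu_n=\E\big[f(\B_1/x)\,\big|\,\|\B_1\|_p>x\big].
\]
Let $r\to\infty$ with $r=O(k)$; the number $r^{-1/2}$ will bound the order of the error of $\ha$. For $\s=(s_1,s_2)\in\R^2$ put $u=1+s_1/\sqrt r$, $q=\alpha+s_2/\sqrt r$, and
\begin{equation}\label{eq:IG}
I_j(\s)=\one(\|\B_j\|_{p(q)}>ux),\qquad G_j(\s)=f(\B_j/(ux))\,I_j(\s).
\end{equation}
The following conditions are required for every $K>0$, with $F_j=I_j(-K,-K)+G_j(-K,-K)$.

\medskip\noindent
{\bf L}: The map $u\mapsto f(\y/u)$ is non-increasing, $f$ is a.s.\ continuous at $Y\Q^{(p)}$, and
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\limsup_{n\to\infty}v^{-1}\E[F_1^2\one(F_1>M)]=0.
\end{equation}

\noindent
{\bf MX}: There are integers $1\le\ell=o(b)$ such that
\begin{equation}\label{eq:MX}
a_\ell+\sum_{i=1}^m\int_0^{a_{ib}}F_1^*(z)^2\,dz=o(v).
\end{equation}

\noindent
{\bf S}: There is a functional $\dot f$ such that
\[
\E\sup_{\s\in[-K,K]^2}\big|\sqrt r\,(f_q-f)(\B_1/(ux))\,I_1(\s)-s_2\dot f(\B_1/x)\,I_1(0)\big|=o(v),
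\]
with an outer expectation if necessary. Given $\|\B_1\|_p>x$, the variables $\dot f(\B_1/x)$ are uniformly integrable, and their means converge to $\dot f^{\Q}=\E[\dot f(Y\Q^{(p)})]$.

\medskip\noindent
${\bf B}_{\rm loc}$: For each fixed $\s\in\R^2$,
\begin{align*}
\sqrt r\,v^{-1}\E[I_1(\s)-I_1(0)]&\to-\alpha s_1+\Delta_0s_2,\\
\sqrt r\,v^{-1}\E[G_1(\s)-G_1(0)]&\to-\alpha\fQ s_1+\Delta_1s_2.
\end{align*}
Here $\Delta_0=\Delta_1=0$ for a fixed norm. For the estimated norm, $\Delta_0=-\alpha^{-1}\E[\cH_\alpha(\Q)]$ and $\Delta_1=-\alpha^{-1}\E[f(\Q)\cH_\alpha(\Q)]$, and these are assumed finite.

\medskip
Condition {\bf S} is void if $f_q$ does not depend on $q$. The right-hand sides in ${\bf B}_{\rm loc}$ are the differentials at $(u,q)=(1,\alpha)$ of the limiting means. The condition therefore says that the bias \emph{varies} by $o(r^{-1/2})$ when $(u,q)$ moves by $O(r^{-1/2})$. The bias itself may tend to zero arbitrarily slowly.

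For the Hill estimator, put $e(\y)=\sum_t\one(|\y_t|>1)$, $h(\y)=\sum_t\log^+|\y_t|$ and $\zeta=e-\alpha h$.

\medskip\noindent
{\bf H}: We have $k'=\lfloor n\P(|\X_0|>x')\rfloor\to\infty$, and ${\bf CP}_\infty(x')$ holds. For some $u_0\in(0,1)$, the variables $F_j'=(e+h)(\B_j/(u_0x'))$ satisfy \eqref{eq:UI} and \eqref{eq:MX} with $v$ replaced by $v'=b\P(|\X_0|>x')$. For each $s\in\R$,
\[
\sqrt{k'}\Big(\frac{\P(|\X_0|>(1+s/\sqrt{k'})x')}{\P(|\X_0|>x')}-1\Big)\to-\alpha s,\qquad
\sqrt{k'}\Big(\frac{\E\log^+(|\X_0|/x')}{\P(|\X_0|>x')}-\frac1\alpha\Big)\to0.
\]

\subsection{Asymptotic normality}
The sensitivity of the estimator to $\ha$ is
\begin{equation}\label{eq:Delta}
\Delta=\dot f^{\Q}+\Delta_1-\fQ\Delta_0=
\begin{cases}
\dot f^{\Q}&\text{(fixed norm)},\\
\dot f^{\Q}-\alpha^{-1}\E[(f(\Q)-\fQ)\cH_\alpha(\Q)]&\text{(estimated norm)}.
\end{cases}
\end{equation}
Put $\sigma^2(0)=\Var f(Y\Q^{(p)})$ and $\sigma^2(\infty)=\alpha^2\Delta^2\,\E[\zeta(Y\Q)^2]$. For $0<\kappa<\infty$ put $\lambda=(c(p)/\kappa)^{1/\alpha}$ and
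\begin{equation}\label{eq:sigma}
\sigma^2(\kappa)=\sigma^2(0)+\kappa\,\sigma^2(\infty)
+2\kappa\alpha\Delta\,\E\big[(f(Y\Q^{(p)})-\fQ)\,\zeta(\lambda Y\Q^{(p)})\big].
\end{equation}
The next two results are proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Assume ${\bf RV}_\alpha$, ${\bf CP}_p(x)$, {\bf L}, {\bf MX}, {\bf S} and ${\bf B}_{\rm loc}$.
\begin{enumerate}
\item[(i)] For any estimator with $\ha-\alpha=O_\P(r^{-1/2})$,
\[
\hf-\mu_n=\frac1k\sum_{j=1}^m\big(f(\B_j/x)-\mu_n\big)\one(\|\B_j\|_p>x)+\Delta\,(\ha-\alpha)+o_\P(r^{-1/2}).
\]
The first term on the right, multiplied by $\sqrt k$, converges in distribution to $\mathcal N(0,\sigma^2(0))$.
\item[(ii)] Let $\ha$ be the Hill estimator, and assume {\bf H} and $k/k'\to\kappa\in[0,\infty]$. Take $r=k$ if $\kappa<\infty$, and $r=k'$ if $\kappa=\infty$. Then
\[
\sqrt r\,(\hf-\mu_n)\tod\mathcal N(0,\sigma^2(\kappa)).
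\]
The same limit holds with $\fQ$ in place of $\mu_n$ if and only if $\sqrt r\,(\mu_n-\fQ)\to0$.
\end{enumerate}
\end{theorem}

To compare with \cite{BW}, we read the hypotheses of that paper as its proof uses them. The conditions on $h$ and $e$ are taken at the level $x'$, with the bias condition in the marginal form of \cite[Remark 3.3]{BW}. The bias condition ${\bf B}_\alpha(k)$ for the estimated norm is displayed there with the denominator $\P(\|\B_1\|_q>x)$. It is applied in \cite[Appendix C.2]{BW} with the denominator $c(q)v$, and we take the latter.

\begin{proposition}\label{prop:compare}
Read in this way, the hypotheses of \cite[Theorem 3.2]{BW} imply those of Theorem~\ref{thm:main}(ii), together with $\sqrt k(\mu_n-\fQ)\to0$.
\end{proposition}

\begin{remark}
The variance in \cite[Appendix C.3]{BW} has $\dot f^{\Q}$ in place of $\Delta$ also for the estimated norm, and its cross term has the opposite sign. Formula \eqref{eq:sigma} corrects both points. Neither matters for $\kappa=0$, the case used in the applications of \cite{BW}.
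\end{remark}

\begin{remark}
Let $f$ be bounded. Then {\bf MX} reduces to $a_\ell+\sum_{i\le m}a_{ib}=o(kb/n)$. This holds whenever $\sum_ta_t<\infty$ and $b\ge c\sqrt{n/k}$, which includes the block length used in \cite[Section 6]{BW}. Indeed, $b\sum_ia_{ib}\le2\sum_{t\ge b/2}a_t\to0$, and $ba_\ell\to0$ if $\ell/b\to0$ slowly enough, because $ta_t\to0$. If $\beta_t\asymp t^{-\nu}$ with $\nu>1$, then {\bf MX} holds when $b^{\nu+1}\gg n/k$, whereas $m\beta_b\to0$ requires $b^{\nu+1}\gg n$.
\end{remark}

\begin{example}[${\bf B}_{\rm loc}$ cannot be omitted]\label{ex:loc}
Let $(X_t)$ be iid and real, with $\P(|X_t|>y)=1/y$ for $y\ge1$, and with sign $(-1)^{\lfloor\log^2|X_t|\rfloor}$. On the logarithmic scale the sign alternates over intervals whose lengths tend to zero, with consecutive lengths asymptotically equal. Hence the two tails are equivalent, and $\Q$ has one nonzero entry, a symmetric sign. Take $p=\infty$ and $f(\y)=\one(\sup_ty_t=\|\y\|_\infty)$, so that $\sigma^2(0)=1/4$. Let $b=\lfloor\log n\rfloor$, and choose $x\sim n^{2/3}$ such that $\log^2x-1/2$ is an odd integer. Then $k\sim n^{1/3}$, and all the assumptions of Theorem~\ref{thm:main}(i) other than ${\bf B}_{\rm loc}$ hold.

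With probability tending to one, no block contains two moduli above $x/2$. Hence $T/x=1+O_\P(n^{-1/6})$, and with probability tending to one all observations with modulus between $T$ and $x$ are negative. On these events $k\hf=\#\{t\le mb:X_t>x\}$. This is a binomial variable with variance $\sim k/2$. The asymptotic variance is therefore $1/2$, whatever the centring.
\end{example}

\section{The extremal index and the cluster sizes}\label{sec:stat}

The extremal index $\theta$ of $(|\X_t|)$ and the cluster size probabilities $\pi_l$ of \cite[Section 4]{BW} correspond to the estimated norm and to
\begin{equation}\label{eq:indices}
f_q=\omega_{1,q},\qquad f_q=\omega_{l,q}-\omega_{l+1,q},
\end{equation}
respectively. These functionals are continuous, scale-invariant and $[0,1]$-valued. For the extremal index, \eqref{eq:deriv} and \eqref{eq:Delta} give
\[
\alpha\Delta=\E\big[\|\Q\|_\infty^\alpha\log\|\Q\|_\infty^\alpha\big]+\theta\,\E[\cH_\alpha(\Q)].
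\]
Suppose, for instance, that $\Q$ has one nonzero entry or two equal ones, each with probability $1/2$. Then $f_q(\Q)$ does not depend on $q$, so $\dot f^{\Q}=0$, while $\Delta=(\log2)/(8\alpha)$. Here $\ha$ acts only through the choice of the blocks.

If $\ha$ is accurate enough, all conditions involving $q\ne\alpha$ can be dropped. The proof is in Appendix~\ref{app:main}.

\begin{corollary}\label{cor:indices}
Let $f_q$ be as in \eqref{eq:indices}. Assume ${\bf RV}_\alpha$, ${\bf CP}_\alpha(x)$, and $a_\ell+\sum_{i\le m}a_{ib}=o(v)$ for some $1\le\ell=o(b)$. Assume that the two limits in ${\bf B}_{\rm loc}$ hold for $s_2=0$, with $r=k$. If $\sqrt k\,(\ha-\alpha)\log b\toP0$, then $\sqrt k(\hf-\mu_n)\tod\mathcal N(0,\Var f(\Q))$.
\end{corollary}

\section{Models}\label{sec:models}

The results of this section are proved in Appendix~\ref{app:models}.

\subsection{Shot-noise models}
Let $(Z_i,\Phi_i)_{i\in\Z}$ be iid copies of $(Z,\Phi)$. The \emph{shock} $Z\ge0$ and the \emph{shape} $\Phi=(\Phi_l)_{l\in\Z}\in(\R^d)^\Z$ may be dependent. Fix one of the two rules
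\begin{equation}\label{eq:model}
\X_t=\sum_{i\in\Z}Z_i\Phi_{i,t-i},\qquad X_t=\sup_{i\in\Z}Z_i\Phi_{i,t-i},
\end{equation}
where in the second one $d=1$ and $\Phi_l\ge0$.

\begin{definition}\label{def:class}
Fix $0<\gamma<\alpha$, with $\gamma\le1$ for sums, and $0<\rho<\gamma/\alpha$. Fix $C_0\ge2$ and numbers $\psi_l\ge0$ with $\psi_0,\psi_1\ge1$ and $\sum_l|l|\psi_l<\infty$. The class $\cP$ consists of the laws of the series \eqref{eq:model} such that, almost surely,
\begin{gather}
\|\Phi\|_\infty=1,\qquad|\Phi_l|^\gamma\le\psi_l\quad(l\in\Z),\label{eq:shape}\\
\big|\P\big(Z>z\,\big|\,(|\Phi_l|)_l\big)-\Lambda z^{-\alpha}\big|\le C_0z^{-\alpha(1+\rho)}\quad(z\ge1),\label{eq:hall}
\end{gather}
where $\Lambda\in[1/C_0,C_0]$ is a function of $(|\Phi_l|)_l$.
\end{definition}

A linear process with coefficients $(\varphi_l)$ belongs to such a class if $\sum_l|l||\varphi_l|^\gamma<\infty$ and the norm of its innovations has the tail $cz^{-\alpha}(1+O(z^{-\alpha\rho}))$. No density is required. For ARMA processes every $\rho<\min(1,1/\alpha)$ is allowed, and for moving maxima with geometric coefficients every $\rho<1$.

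Let $p\ge\gamma$. We call $(f_q)$ \emph{admissible} if each $f_q$ is a $[0,1]$-valued function of $(|\y_t|)$, invariant under shifts and scaling, and if
\begin{equation}\label{eq:adm}
|f_q(\y)-f_\alpha(\phi)|\le C\Big(|q-\alpha|+\sum_t\big||\y_t|^\gamma-|\phi_t|^\gamma\big|\Big)
\end{equation}
for $q$ near $\alpha$, all nonzero $\y\in\ell^\gamma$, and all $\phi$ satisfying \eqref{eq:shape}. We check in Appendix~\ref{app:models} that the functionals \eqref{eq:indices} are admissible, that $(|\X_t|)$ satisfies ${\bf RV}_\alpha$, and that
\begin{equation}\label{eq:target}
\fQ=\E[\Lambda\|\Phi\|_p^\alpha f(\Phi)]\big/\E[\Lambda\|\Phi\|_p^\alpha].
\end{equation}
We say that $\hf$ is \emph{uniformly normal} on $\cP$ if, under every sequence of laws $P_n\in\cP$,
\[
\sqrt k\,\big(\hf-\fQ(P_n)\big)\tod\mathcal N(0,\sigma^2)
\]
along every subsequence on which $\Var_{P_n}f(\Q^{(p)})\to\sigma^2$. In the positive results below, $(f_q)$ is admissible, the norm is fixed or estimated, $\ha$ is the Hill estimator, and
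\begin{equation}\label{eq:tuning}
k\to\infty,\qquad k=o(k'),\qquad k'=O(k^*).
\end{equation}
With $k'=\lfloor k^*\rfloor$, this allows every $k\to\infty$ in the range \eqref{eq:kstar}.

\subsection{Disjoint blocks}

\begin{theorem}\label{thm:disjoint}
Assume \eqref{eq:tuning} and
\[
\sqrt k\,\big(b^{-1}+b\,(k/n)^{\gamma/\alpha}\big)\to0.
\]
Then the estimator \eqref{eq:est} is uniformly normal on $\cP$.
\end{theorem}

For linear processes the moduli of $\Q$ are deterministic, so that $\sqrt k(\hf-\fQ)\toP0$. This null variance, conjectured in \cite{Hs}, is obtained in \cite[Theorem 5.6]{BW} for $p>\alpha/2$, for innovations with a regular density, and subject to the bias conditions on blocks. Theorem~\ref{thm:disjoint} needs none of these three assumptions.

There is an obstruction for disjoint blocks even when the shocks are exactly Pareto. The restriction on $b$ in the next statement covers the tuning proposed in \cite[Section 3]{BW}.

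\begin{proposition}\label{prop:barrier}
Let $(Z_t)$ be iid with $\P(Z_t>z)=z^{-\alpha}$, $z\ge1$. Let $k,b\to\infty$ with $b\le(n/k)^{1-\eta}$ for some $\eta\in(0,1)$, and let $\widehat\pi_1$ be the estimator \eqref{eq:est} of $\pi_1$, with any consistent $\ha$. Suppose that $\sqrt k(\widehat\pi_1-\pi_1)\toP0$ both for $X_t=Z_t$ and for $X_t=Z_t+Z_{t-1}$. Then
\[
\sqrt k\,(b^{-1}+bk/n)\to0,\qquad\text{and hence}\qquad k=o(\sqrt n).
\]
The same holds with $Z_t\vee Z_{t-1}$ in place of the sum.
\end{proposition}

Both models belong to $\cP$ and have null variance. Thus, if $\rho>1/2$, disjoint blocks do not cover the range \eqref{eq:kstar}. If $\rho\le\gamma/(2\alpha)$ they do, by Theorem~\ref{thm:disjoint} with $b\sim(n/k)^{\gamma/(2\alpha)}$. For maxima, and for sums with $\alpha\le1$, one may increase $\gamma$ towards $\alpha$, so the critical value of $\rho$ is exactly $1/2$.

\subsection{Centred blocks}
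Call $t$ a \emph{peak} if it is the first point of $[t-b,t+b]$ at which $|\X_\cdot|$ attains its maximum over this interval. Two peaks are more than $b$ apart, so a block contains at most one. If $2\le j\le m-1$ and the $j$-th block contains a peak $t$, put $\B_j^\circ=\X_{[t-b,t+b]}$. Otherwise put $\B_j^\circ=0$. Let $\hf^\circ$ be the estimator \eqref{eq:est} computed from $\B_1^\circ,\dots,\B_m^\circ$.

\begin{theorem}\label{thm:optimal}
\begin{enumerate}
\item[(i)] Suppose that $\psi_l$ decays geometrically in $|l|$. Let $b/\log n\to\infty$ and $b=n^{o(1)}$; for example, $b=\lceil\log^2n\rceil$. Under \eqref{eq:tuning}, the estimator $\hf^\circ$ is uniformly normal on $\cP$.
\item[(ii)] Suppose that $f$ takes different values on the shapes with moduli $(1)$ and $(1,1)$, as it does for $\theta$, $\pi_1$ and $\pi_2$. If $\limsup k/k^*>0$, there is no estimator $\widetilde f=\widetilde f(\X_1,\dots,\X_n)$ such that, under every sequence $P_n\in\cP$, the variables $\sqrt k(\widetilde f-\fQ(P_n))$ are tight and have only centred, possibly degenerate, normal limit laws.
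\end{enumerate}
\end{theorem}

\subsection{Conclusion}
For geometrically decaying shapes, the range \eqref{eq:kstar} is necessary and sufficient for centred Gaussian inference on $\cP$. It is attained with the variance $\Var f(\Q^{(p)})$ of \cite{BW} and without knowledge of $\alpha$. Two questions are not settled here. We do not treat $\rho\ge\gamma/\alpha$, where our bound on the interaction between shocks is no longer negligible. We also do not verify ${\bf B}_{\rm loc}$, or bound the bias, for stochastic recurrence equations of Kesten type, which are not of the form \eqref{eq:model}.

\appendix

\section{Two auxiliary lemmas}\label{app:lemmas}

The first lemma removes the random threshold.

\begin{lemma}\label{lem:invert}
Let $r\to\infty$. Let $\bar I_n,\bar G_n$ be random functions of $\s$ which, on any given square and for large $n$, are defined and non-increasing in both coordinates. Suppose that $\bar I_n(0)=1+O_\P(r^{-1/2})$ and that, for some constants $\mu,\Delta_0,\Delta_1$ and each $\s$,
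\begin{equation}\label{eq:pointwise}
\begin{aligned}
\sqrt r\,(\bar I_n(\s)-\bar I_n(0))&\toP-\alpha s_1+\Delta_0s_2,\\
\sqrt r\,(\bar G_n(\s)-\bar G_n(0))&\toP-\alpha\mu s_1+\Delta_1s_2.
\end{aligned}
\end{equation}
Let $\hat s_2=O_\P(1)$, and let $\hat s_1$ be such that $\hat s_1\le s_1$ if and only if $\bar I_n(s_1,\hat s_2)\le1$. Then $\hat s_1=O_\P(1)$ and
\[
\bar G_n(\hat\s)=\bar G_n(0)-\mu(\bar I_n(0)-1)+(\Delta_1-\mu\Delta_0)\hat s_2/\sqrt r+o_\P(r^{-1/2}).
\]
\end{lemma}

\begin{proof}
Cover a square by a finite grid of mesh $\eta$. In each cell, a monotone function lies between its values at two opposite corners, and the limits in \eqref{eq:pointwise} vary by at most $C\eta$. Hence \eqref{eq:pointwise} holds uniformly on every square.

Put $W=\alpha^{-1}(\sqrt r(\bar I_n(0)-1)+\Delta_0\hat s_2)=O_\P(1)$. For $\eta>0$, uniformity gives
\[
\sqrt r\,(\bar I_n(W\pm\eta,\hat s_2)-1)=\mp\alpha\eta+o_\P(1).
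\]
So $W-\eta<\hat s_1\le W+\eta$ with probability tending to one, that is, $\hat s_1=W+o_\P(1)$. Insert this in the uniform version of the second limit.
\end{proof}

The second lemma is a central limit theorem for functions of rare blocks. Here $F_j$ and $\xi_j$ are obtained by applying to $\B_j$ measurable functions which depend on $n$ but not on $j$.

\begin{lemma}\label{lem:clt}
Assume ${\bf RV}_\alpha$, $v\asymp b\P(|\X_0|>x)\to0$ and $k\sim mv\to\infty$. Let $F_j\in\{0\}\cup[1,\infty)$ satisfy \eqref{eq:UI} and \eqref{eq:MX}. Put $A_j=\{F_j>0\}$, and assume $\P(A_1)\asymp v$ and
\begin{equation}\label{eq:visible}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}v^{-1}\P(A_1,\ \|\B_1\|_\infty\le\eta x)=0.
\end{equation}
If $|\xi_j|\le CF_j$, then
\begin{equation}\label{eq:var}
\Var\Big(\sum_{j=1}^m\xi_j\Big)=m\E\xi_1^2+o(k).
\end{equation}
If moreover $\E\xi_1^2/v\to\sigma^2$, then $k^{-1/2}\sum_{j\le m}(\xi_j-\E\xi_j)\tod\mathcal N(0,\sigma^2)$.
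\end{lemma}

\begin{proof}
Removing the last $\ell$ observations of the first block gives, for fixed $\eta>0$,
\[
\P(\|\B_1\|_\infty>\eta x,\ \|\B_2\|_\infty>\eta x)
\le\ell\,\P(|\X_0|>\eta x)+a_\ell+b^2\P(|\X_0|>\eta x)^2=o(v).
\]
For large $n$ we also have $a_{ib}\le a_\ell<\P(A_1)$, and $F_1^*\ge1$ on $(0,\P(A_1))$. Thus \eqref{eq:visible} and \eqref{eq:MX} yield
\begin{equation}\label{eq:adj}
\P(A_1\cap A_2)+\sum_{i=1}^ma_{ib}=o(v).
\end{equation}

By \eqref{eq:UI}, $\E F_1^2=O(v)$ and $\E[F_1^2\one_{A_2}]=o(v)$. The Cauchy--Schwarz inequality then gives $(\E\xi_1)^2=O(v^2)$ and $\E|\xi_1\xi_2|=o(v)$. By \eqref{eq:rio} and \eqref{eq:MX}, $\sum_{j=3}^m|\Cov(\xi_1,\xi_j)|=o(v)$. This proves \eqref{eq:var}.

For the limit theorem, \eqref{eq:var} and \eqref{eq:UI} show that the contribution of $\xi_j\one(F_j>M)$ is negligible as $n\to\infty$ and then $M\to\infty$. It therefore suffices to show, when $|\xi_j|\le C\one_{A_j}$, that the characteristic function of the normalised sum at $z$ equals $\exp(-z^2m\E\xi_1^2/(2k))+o(1)$. Put $\chi_j=\exp(\mathrm iz\xi_j/\sqrt k)$ and $\varphi=\E\chi_1$. Then $|\varphi-1|\le Cv/\sqrt k$, and Taylor's formula gives
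\begin{equation}\label{eq:cf}
m\log\varphi=\mathrm iz\,m\E\xi_1/\sqrt k-z^2m\E\xi_1^2/(2k)+O(k^{-1/2}+v).
\end{equation}
In particular $|\varphi|^{-m}\le C$. Put $\eta_j=\chi_j/\varphi-1$ and $\Pi_j=\prod_{i\le j}(1+\eta_i)$, with $\Pi_0=1$. Then $\E\eta_j=0$, $|\eta_j|\le Ck^{-1/2}(\one_{A_j}+v)$ and $|\Pi_j|\le C$. Telescoping twice,
\[
\Pi_m=1+\sum_{j}\eta_j+\sum_{i<j}\Pi_{i-1}\eta_i\eta_j.
\]
For $j=i+1$, the last summand has expectation at most $Ck^{-1}(\P(A_1\cap A_2)+v^2)$ in modulus. For $j\ge i+2$, its expectation is the covariance of $\Pi_{i-1}\eta_i$ and $\eta_j$. By \eqref{eq:rio}, applied to real and imaginary parts, this is at most $Ck^{-1}a_{(j-i-1)b}$ in modulus. Hence $\E\Pi_m\to1$ by \eqref{eq:adj}. Since $\E\prod_j\chi_j=\varphi^m\E\Pi_m$, the claim follows from \eqref{eq:cf}.
\end{proof}

\section{Proofs of the results of Sections \ref{sec:main} and \ref{sec:stat}}\label{app:main}

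\subsection{Proof of Theorem~\ref{thm:main}(i)}
The functions $I_j$ and $G_j$ are non-increasing in both coordinates. Fix $K$. By ${\bf B}_{\rm loc}$, the event $A_1=\{F_1>0\}$ differs from $\{\|\B_1\|_p>x\}$ by a set of probability $O(v/\sqrt r)$. So ${\bf CP}_p(x)$ and the portmanteau theorem give \eqref{eq:visible}, and Lemma~\ref{lem:clt} applies. By ${\bf CP}_p(x)$ and {\bf L},
\[
\mu_n\to\fQ,\qquad v^{-1}\E\big[(G_1(0)-\mu_nI_1(0))^2\big]\to\sigma^2(0).
\]
The variables $G_j(0)-\mu_nI_j(0)$ are centred, so the last assertion of (i) follows.

Put $\bar I_n=k^{-1}\sum_jI_j$ and $\bar G_n=k^{-1}\sum_jG_j$. By \eqref{eq:var}, $\bar I_n(0)=1+O_\P(k^{-1/2})$. For $\s\in[-K,K]^2$, the variable $\xi_j=G_j(\s)-G_j(0)$ satisfies $|\xi_j|\le F_j$ and
\[
\E|\xi_1|\le\E[G_1(-K,-K)-G_1(K,K)]=O(v/\sqrt r).
\]
Since $\E\xi_1^2\le M\E|\xi_1|+\E[F_1^2\one(F_1>M)]$ for every $M$, we get $\E\xi_1^2=o(v)$. By \eqref{eq:var}, the variance of $\sqrt r(\bar G_n(\s)-\bar G_n(0))$ is $o(r/k)=o(1)$. The same holds for $\bar I_n$. With ${\bf B}_{\rm loc}$, this proves \eqref{eq:pointwise} for $\mu=\fQ$.

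Take $\hat s_1=\sqrt r(T/x-1)$ and $\hat s_2=\sqrt r(\ha-\alpha)$. We have $T\le ux$ if and only if at most $k$ of the norms exceed $ux$. So Lemma~\ref{lem:invert} applies, also in the presence of ties. In its conclusion we may replace $\fQ$ by $\mu_n$ in front of $\bar I_n(0)-1$. This gives
\[
\bar G_n(\hat\s)-\mu_n=\bar G_n(0)-\mu_n\bar I_n(0)+(\Delta_1-\fQ\Delta_0)(\ha-\alpha)+o_\P(r^{-1/2}).
\]
Finally, $\hat\s=O_\P(1)$, so {\bf S} and Markov's inequality give
\[
\sqrt r\,(\hf-\bar G_n(\hat\s))=\hat s_2\,\frac1k\sum_j\dot f(\B_j/x)I_j(0)+o_\P(1).
\]
The average on the right converges in probability to $\dot f^{\Q}$. Indeed, after truncating $\dot f$ at $\pm M$ its variance is $O(1/k)$ by \eqref{eq:var}, and the remainder is uniformly small in $L^1$ for large $M$. Adding the last two displays proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
We first expand the Hill estimator. With $u=1+s_1/\sqrt{k'}$, put
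\[
\bar I_n(\s)=\frac1{k'}\sum_{t=1}^n\one(|\X_t|>ux'),\qquad
\bar G_n(\s)=\frac1{k'}\sum_{t=1}^n\log^+\frac{|\X_t|}{ux'}.
\]
As $v'\to0$, the observations after time $mb$ have modulus below $u_0x'$ with probability tending to one. So these may be replaced by sums over the blocks, with summands bounded by $F_j'$. Lemma~\ref{lem:clt} applies to $(F_j',x',v',k')$. We have $mv'/k'=1+O(1/m+1/k')$ and $k'=o(m)$, so $\bar I_n(0)=1+O_\P(k'^{-1/2})$.

The mean increment of $\bar I_n$ is given by {\bf H}. That of $\bar G_n$, multiplied by $\sqrt{k'}$, is
\[
-(1+o(1))\sqrt{k'}\int_1^u\frac{\P(|\X_0|>zx')}{\P(|\X_0|>x')}\frac{dz}z\to-s_1.
\]
The variances of the normalised increments vanish as in part (i). We apply Lemma~\ref{lem:invert} with $r=k'$, $\mu=1/\alpha$ and $\hat s_2=\Delta_0=\Delta_1=0$. It gives $1/\ha-1/\alpha=-(\alpha k')^{-1}\sum_j\zeta(\B_j/x')+o_\P(k'^{-1/2})$. By {\bf H}, the sum has mean $o(\sqrt{k'})$. The functional $\zeta$ is a.s.\ continuous at every positive multiple of $Y\Q^{(p)}$ or $Y\Q^{(\infty)}$, since $Y$ has a density and the entries of a cluster tend to zero. Therefore
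\[
\E[\zeta(\B_1/x')^2]/v'\to c(\infty)\,\E[\zeta(Y\Q^{(\infty)})^2]=\E[\zeta(Y\Q)^2],
\]
where the equality follows from \eqref{eq:change}. By Lemma~\ref{lem:clt} and the delta method,
\begin{equation}\label{eq:hillexp}
\sqrt{k'}(\ha-\alpha)=\frac\alpha{\sqrt{k'}}\sum_{j=1}^m\zeta(\B_j/x')+o_\P(1)\tod\mathcal N\big(0,\alpha^2\E[\zeta(Y\Q)^2]\big).
\end{equation}
Together with (i), this settles the cases $\kappa=0$ and $\kappa=\infty$.

Let $0<\kappa<\infty$. Then $v'/v\to1/\kappa$, and $x/x'\to\lambda$ by regular variation. By (i) and \eqref{eq:hillexp}, $\sqrt k(\hf-\mu_n)=k^{-1/2}\sum_j(\xi_j-\E\xi_j)+o_\P(1)$ with
\[
\xi_j=G_j(0)-\mu_nI_j(0)+\alpha\Delta\,(k/k')\,\zeta(\B_j/x').
\]
The envelope $F_j+F_j'$ satisfies the assumptions of Lemma~\ref{lem:clt}; for \eqref{eq:MX}, use $(U+V)^*(z)\le U^*(z/2)+V^*(z/2)$. By ${\bf CP}_p(x)$ and uniform integrability,
\[
v^{-1}\E\big[(G_1(0)-\mu_nI_1(0))\,\zeta(\B_1/x')\big]\to\E\big[(f(Y\Q^{(p)})-\fQ)\,\zeta(\lambda Y\Q^{(p)})\big].
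\]
Hence $\E\xi_1^2/v\to\sigma^2(\kappa)$, and Lemma~\ref{lem:clt} gives the limit. The last assertion holds because deterministic shifts preserve a limit law if and only if they tend to zero.\qed

\subsection{Proof of Proposition~\ref{prop:compare}}
Here $r=k$. The Lindeberg condition of \cite{BW} gives the continuity and monotonicity of $f$, and $\E F_1^{2+\delta}=O(v)$. This implies {\bf L}. By H\"older's inequality,
\[
v^{-1}\int_0^{a_{ib}}F_1^*(z)^2\,dz\le C(\beta_{ib}/v)^{\delta/(2+\delta)}.
\]
So their condition ${\bf MX}_\beta$ implies {\bf MX}; the term $i=1$ is covered by $\beta_b\le\beta_\ell=o(v)$. The same argument applies to $F_j'$, since $v=O(v')$ when $\kappa<\infty$. The two limits in {\bf H} follow from their bias conditions for $e$ and $h$.

Their other bias conditions state that $v^{-1}\E G_1(\s)=u^{-\alpha}\Gamma(q)+o(k^{-1/2})$, and likewise for $I_1$ with $f\equiv1$. For a fixed norm, $\Gamma(q)=\fQ$. For the estimated norm, by \eqref{eq:change},
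\[
\Gamma(q)=c(q)\,\E f(Y\Q^{(q)})=\E\int_{1/\|\Q\|_q}^\infty f(y\Q)\,\alpha y^{-\alpha-1}\,dy.
\]
Taking $\s=0$ gives $\sqrt k(\mu_n-\fQ)\to0$. For ${\bf B}_{\rm loc}$ it remains to show that $\Gamma'(\alpha)=\Delta_1$. By \eqref{eq:deriv}, the inner integral has derivative $-\alpha^{-1}f(\Q)\cH_\alpha(\Q)$ at $\alpha$. To dominate its difference quotients, put $\bar f=\E[f(Y\Q)\mid\Q]$ and $R=\|\Q\|_{\alpha-\epsilon}\ge1$. Condition {\bf M} of \cite{BW} is $\E R^{2\alpha}<\infty$. By the monotonicity of $f$,
\[
f(y\Q)y^{-\alpha}\le\bar f\max(1,\|\Q\|_q^\alpha)\qquad\text{for $y$ between $1$ and $1/\|\Q\|_q$.}
\]
The function $1/q\mapsto\log\|\Q\|_q$ is convex and non-decreasing, and it vanishes at $1/\alpha$. Hence $|\log\|\Q\|_q|\le C|q-\alpha|\log R$. For $q$ close to $\alpha$, the difference quotients are thus bounded by $C\bar fR^{\alpha/2}\log R\le C\bar fR^\alpha$. This is integrable by the Cauchy--Schwarz inequality, and ${\bf B}_{\rm loc}$ follows.

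For {\bf S}, take $\dot f=\partial_qf_q|_{q=\alpha}$. By the Taylor expansion assumed in \cite{BW} and their moment condition {\bf C} for the second derivative, it suffices to show that
\[
D=\sup_{\s\in[-K,K]^2}|\dot f(\B_1/(ux))I_1(\s)-\dot f(\B_1/x)I_1(0)|
\]
has mean $o(v)$. Condition {\bf C} for $\dot f$ says that $\dot f$ is continuous and gives $\E D^{1+\delta}=O(v)$. Continuity, ${\bf CP}_p(x)$ and ${\bf B}_{\rm loc}$ give $\P(D>\eta)=o(v)$ for every $\eta>0$. As $\P(D>0)=O(v)$, we get $\E D=o(v)$. The rest of {\bf S} follows from the same moment bound and ${\bf CP}_p(x)$.\qed

\subsection{Proof of Corollary~\ref{cor:indices}}
Choose $\eta_n\downarrow0$ such that $\ha-\alpha=O_\P(\eta_n/(\sqrt k\log b))$, and redefine $q=\alpha+s_2\eta_n/(\sqrt k\log b)$ in \eqref{eq:IG}. Every block satisfies $\cH_q(\B_j)\le\log b$. By \eqref{eq:deriv}, uniformly over all nonzero blocks and bounded $s_2$,
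\[
\|\B_j\|_q/\|\B_j\|_\alpha=1+o(k^{-1/2}),\qquad f_q(\B_j)-f(\B_j)=o(k^{-1/2}).
\]
Thus $I_j(s_1+\eta,0)\le I_j(\s)\le I_j(s_1-\eta,0)$ for any $\eta>0$ and large $n$. The same holds for $G_j$, because $f$ is scale-invariant. So ${\bf B}_{\rm loc}$ and {\bf S} hold in this parametrisation with $\Delta_0=\Delta_1=0$ and $\dot f=0$. Conditions {\bf L} and {\bf MX} hold since $F_j\le2$. The proof of Theorem~\ref{thm:main}(i) now applies, with $\hat s_2$ the value of $s_2$ for which $q=\ha$.\qed

\section{Proofs of the results of Section \ref{sec:models}}\label{app:models}

\subsection{Reduction and tail bounds}
Replace $|\X_t|$, $Z$, $|\Phi_l|$ by their $\gamma$-th powers, and $\alpha,\ha,p,q$ by their quotients by $\gamma$. This preserves the peaks, the ranking of the blocks and the estimators. Write $V_t$ for $|\X_t|^\gamma$ and keep the other symbols. In this notation
\[
\alpha>1,\qquad\alpha\rho<1,\qquad p\ge1,\qquad0\le\Phi_l\le\psi_l\wedge1,
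\]
and the sum in \eqref{eq:adm} is the $\ell^1$-distance. For both rules in \eqref{eq:model}, and for all $t$ and $i$,
\begin{equation}\label{eq:super}
|V_t-Z_i\Phi_{i,t-i}|\le\sum_{i'\ne i}\psi_{t-i'}Z_{i'},\qquad V_t\le\sum_{i'}\psi_{t-i'}Z_{i'}.
\end{equation}
For sums this uses the subadditivity of $z\mapsto z^\gamma$. Put $\Psi=\sum_l\psi_l$. We use this notation up to the end of Section~\ref{sub:positive}. All constants are uniform over $\cP$.

The functionals \eqref{eq:indices} are admissible. Indeed, for $q\ge1$, both $|\y|_{(l)}$ and $\|\y\|_q$ are $1$-Lipschitz for the $\ell^1$-distance, and $1\le\|\phi\|_q\le\Psi$. So $|\omega_{l,q}(\y)-\omega_{l,q}(\phi)|\le C\|\y-\phi\|_1$ if $\|\y-\phi\|_1\le1/2$, and the bound is trivial otherwise. Moreover $\cH_q(\phi)\le\log\Psi+q\Psi/(q-1)$. By \eqref{eq:deriv}, $\omega_{l,q}(\phi)$ and $\|\phi\|_q$ are therefore Lipschitz in $q$ near $\alpha$, uniformly in $\phi$.

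The bound \eqref{eq:hall} holds trivially for $z<1$ too, and $\P(Z>z\mid\Phi)\le Cz^{-\alpha}$ for all $z>0$. In particular $\E Z\le C$. For fixed $\eta\in(0,1)$ and all $y>0$, $\delta\ge0$,
\begin{equation}\label{eq:anti}
\P(Z>\eta y,\ |Z-y|\le\delta y\mid\Phi)\le C_\eta\,y^{-\alpha}(\delta+y^{-\alpha\rho}).
\end{equation}
This follows from \eqref{eq:hall} if $\delta\le1/2$, and from the tail bound otherwise.

\begin{lemma}\label{lem:small}
There are $\epsilon\in(0,1/8)$ and $C$ such that, if $0\le w_i\le\Psi$ and $y\ge C\sum_iw_i$, then
\[
\P\Big(\sum_iw_iZ_i>y/2,\ \sup_iw_iZ_i\le\epsilon y\Big)\le Cy^{-\alpha-1}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha'\in(1,\alpha\wedge2)$ and put $\epsilon=(\alpha'-1)/(4(\alpha+1))$. The sum $S=\sum_iw_iZ_i\one(w_iZ_i\le\epsilon y)$ has mean at most $y/4$. Its variance is at most $\tau^2=(\epsilon y)^{2-\alpha'}\sum_i\E(w_iZ_i)^{\alpha'}\le Cy^{3-\alpha'}$. For independent summands in $[0,M]$, Bennett's inequality \cite{Be} gives $\P(S-\E S>z)\le(\mathrm e\tau^2/(Mz))^{z/M}$. With $M=\epsilon y$ and $z=y/4$, this is at most $Cy^{(1-\alpha')/(4\epsilon)}=Cy^{-\alpha-1}$.
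\end{proof}

\subsection{The marginal tail and the Hill estimator}

\begin{lemma}\label{lem:hill}
The series $(V_t)$ satisfies ${\bf RV}_\alpha$, and \eqref{eq:target} holds. If $k'\to\infty$ and $k'=O(k^*)$, then $\ha-\alpha=O_\P(k'^{-1/2})$ uniformly over $\cP$.
\end{lemma}

\begin{proof}
Put $W_i=Z_i\Phi_{i,-i}$. We claim that, for large $y$,
\begin{equation}\label{eq:marg}
\E\Big|\one(V_0>y)-\sum_i\one(W_i>y)\Big|\le Cy^{-\alpha(1+\rho)}.
\end{equation}
Let $J$ be the number of $i$ with $\psi_{-i}Z_i>\epsilon y$. The event $\{J=0\}$ contributes $O(y^{-\alpha-1})$ by Lemma~\ref{lem:small}. The event $\{J\ge2\}$ contributes at most $\E[J(J-1)]\le(\E J)^2=O(y^{-2\alpha})$. Suppose that $J=1$, with index $i$. By \eqref{eq:super}, the difference in \eqref{eq:marg} vanishes unless $|W_i-y|\le N$, where $N=\sum_{i'\ne i}\psi_{-i'}Z_{i'}$. This variable is independent of $(Z_i,\Phi_i)$, and $\E N\le C$. Markov's inequality gives
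\[
\P(\psi_{-i}Z_i>\epsilon y,\ N\ge y/2)\le C\psi_{-i}^\alpha y^{-\alpha-1}.
\]
Conditioning on $N$ and using \eqref{eq:anti} at the level $y/\Phi_{i,-i}\ge y$ gives
\[
\P(|W_i-y|\le N<y/2)\le C\psi_{-i}^\alpha y^{-\alpha}(y^{-1}+y^{-\alpha\rho}).
\]
Summing over $i$ proves \eqref{eq:marg}, because $\alpha\rho<1<\alpha$.

By \eqref{eq:hall}, $\sum_i\P(W_i>y)=c_0y^{-\alpha}+O(y^{-\alpha(1+\rho)})$, where $c_0=\E[\Lambda\|\Phi\|_\alpha^\alpha]$. Given $W_i>y$, the other shocks keep their law and contribute $O_\P(1)$ to each $V_t$. So \eqref{eq:marg} shows that $(V_t)$ is regularly varying, with spectral tail process $(\Phi_{L+t}/\Phi_L)_t$. Here the law of $(\Phi,L)$ at $L=l$ is that of $\Phi$ weighted by $\Lambda\Phi_l^\alpha/c_0$. With \eqref{eq:change}, this yields \eqref{eq:target}.

Let $S(y)=\#\{t\le n:V_t>y\}$. The variables $\sum_{t=1}^n\one(Z_i\Phi_{i,t-i}>y)$, $i\in\Z$, are independent. The sum of their second moments is at most $Cny^{-\alpha}\sum_{l,l'}\psi_l\wedge\psi_{l'}$, and the double series is at most $2\sum_l(2|l|+1)\psi_l<\infty$. With \eqref{eq:marg} we obtain
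\[
\E|S(y)-nc_0y^{-\alpha}|\le C\big((ny^{-\alpha})^{1/2}+ny^{-\alpha(1+\rho)}\big).
\]
Define $y_0$ by $nc_0y_0^{-\alpha}=k'$. Since $(k'/n)^\rho=O(k'^{-1/2})$,
\[
\E|S(uy_0)/k'-u^{-\alpha}|\le Cu^{-\alpha/2}k'^{-1/2},\qquad u\ge1/2.
\]
Markov's inequality at $u=1\pm M/\sqrt{k'}$ shows that $\hat u=V_{(k'+1)}/y_0=1+O_\P(k'^{-1/2})$. Integrating the same bound,
\[
\frac1\ha=\int_{\hat u}^\infty\frac{S(uy_0)}{k'}\frac{du}u=\frac{\hat u^{-\alpha}}\alpha+O_\P(k'^{-1/2})=\frac1\alpha+O_\P(k'^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Matching blocks with shocks}
Define $x$ by $mb\,x^{-\alpha}\E[\Lambda\|\Phi\|_p^\alpha]=k$, so that $x^\alpha\asymp n/k$. Put $x_0=\epsilon x/\Psi$. Call a shock $i$ \emph{big} if $Z_i>x_0$, and a block \emph{heavy} if its $\ell^1$-norm exceeds $x/2$. Here $\B_j$ denotes the disjoint or the centred blocks of $(V_t)$, and
\[
\varepsilon_n=1/b+b/x\quad\text{(disjoint blocks)},\qquad\varepsilon_n=b^2/x\quad\text{(centred blocks)}.
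\]
The assumptions of Theorem~\ref{thm:disjoint}, respectively Theorem~\ref{thm:optimal}(i), imply
\begin{equation}\label{eq:negl}
\sqrt k\,(\varepsilon_n+x^{-\alpha\rho})\to0.
\end{equation}
For centred blocks this uses $\alpha\rho<1$ and $b=n^{o(1)}$, and the fact that $x$ grows at least like a power of $n$.

\begin{lemma}\label{lem:match}
Under either set of assumptions, for large $n$, there are numbers $\delta_i\ge0$, variables $N_i\ge0$ independent of $(Z_i,\Phi_i)$, a random set $\mathcal S$ of big shocks in $[1,mb]$ and an injection $j:\mathcal S\to\{1,\dots,m\}$ with the following properties.
\begin{enumerate}
\item[(a)] For $i\in\mathcal S$, after a shift, $\|\B_{j(i)}-Z_i\Phi_i\|_1\le N_i+\delta_iZ_i$. Moreover,
\[
\sum_{i=1}^{mb}(\E N_i/x+\delta_i)\le Cn\varepsilon_n.
\]
\item[(b)] Let $U$ be the number of big shocks in $[1,mb]\setminus\mathcal S$ plus the number of heavy blocks with index outside $j(\mathcal S)$. Then $\E U\le Ck\varepsilon_n$.
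\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Disjoint blocks.} Let $D_j$ be the set of times of the $j$-th block, and let $j(i)$ be the index with $i\in D_{j(i)}$. Put
\[
w_{j,i}=\sum_{t\in D_j}\psi_{t-i},\qquad N_i=\sum_{i'\ne i}w_{j(i),i'}Z_{i'},\qquad\delta_i=\sum_{t\notin D_{j(i)}}\psi_{t-i}.
\]
Then $w_{j,i}\le\Psi$, $\sum_iw_{j,i}=b\Psi$, $\E N_i\le Cb$, and
\[
\sum_{i\in D_j}\delta_i=\sum_{i\notin D_j}w_{j,i}=\sum_l(|l|\wedge b)\psi_l\le C.
\]
Let $\mathcal S$ consist of the shocks which are the only big one in their block. Then (a) follows from \eqref{eq:super}.

The expected number of big shocks sharing a block with another one is at most $m(Cbx^{-\alpha})^2\le Ckb/x$. This also bounds the expected number of such blocks. Now consider a heavy block without a big shock. Either $w_{j,i}Z_i>\epsilon x$ for some $i\notin D_j$, which has probability at most $Cx^{-\alpha}$, or the event of Lemma~\ref{lem:small} occurs with $y=x$. The expected number of these blocks is at most $Cmx^{-\alpha}\le Ck/b$. This proves (b).

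\emph{Centred blocks.} Put
\[
\delta_i=\delta=\sum_{|l|\ge b/2}\psi_l,\qquad N_i=\sum_{i'\ne i}Z_{i'}\sum_{|t-i|\le2b}\psi_{t-i'}.
\]
Then $\E N_i\le Cb$, and $\delta$ tends to zero faster than any power of $n$. Let $\mathcal S$ consist of the big shocks $i\in[3b,(m-3)b]$ with $N_i+\delta Z_i\le x_0/(6b)$.

Let $i\in\mathcal S$. As $\delta<1$, the shape $\Phi_i$ equals one at some lag $l$ with $|l|<b/2$, and $V_{i+l}\ge Z_i-N_i>x_0/2$. On the other hand,
\begin{equation}\label{eq:quiet}
V_t\le N_i+\delta Z_i\le x_0/(6b)\qquad\text{for }b/2\le|t-i|\le2b.
\end{equation}
So the first maximiser $t_i$ of $V$ on $[i-2b,i+2b]$ satisfies $|t_i-i|<b/2$, and it is a peak. Let $j(i)$ be the index of its block. The window $[t_i-b,t_i+b]$ contains $(i-b/2,i+b/2)$ and lies in $[i-2b,i+2b]$, which gives (a). If $j(i)=j(i')$ for distinct $i,i'\in\mathcal S$, then $t_i=t_{i'}$ and $|i-i'|<b$. This forces $N_i\ge Z_{i'}>x_0$, which is impossible. So $j$ is injective.

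By independence and Markov's inequality,
\[
\P\big(Z_i>x_0,\ N_i+\delta Z_i>x_0/(6b)\big)\le Cx^{-\alpha}\big(b^2/x+(b\delta)^\alpha\big).
\]
The $O(b)$ indices near the two ends carry $O(bx^{-\alpha})=O(kb/n)$ big shocks on average, and $x\le Cn$. Hence the expected number of big shocks in $[1-2b,(m+2)b]\setminus\mathcal S$ is at most $Ck\varepsilon_n$.

It remains to count the peaks $t\in[1,mb]$ which have a heavy window and are not of the form $t_i$. No $i\in\mathcal S$ lies within $2b$ of such a peak. Otherwise $|t-t_i|>b$, so \eqref{eq:quiet} applies, and the window has $\ell^1$-norm at most $(2b+1)V_t\le x/2$. Each big shock outside $\mathcal S$ has at most five peaks within distance $2b$. Finally, suppose that no big shock lies within $2b$ of $t$, and put $w_i=\sum_{|t'-t|\le b}\psi_{t'-i}$. Either $w_iZ_i>\epsilon x$ for some $i$ with $|i-t|>2b$, which has probability at most $Cx^{-\alpha}b\delta$, or the event of Lemma~\ref{lem:small} occurs. Summing over $t$ gives at most $Ck(b\delta+1/x)\le Ck\varepsilon_n$. This proves (b).
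\end{proof}

\subsection{Proofs of Theorem~\ref{thm:disjoint} and Theorem~\ref{thm:optimal}(i)}\label{sub:positive}
We work under $P_n$, along a subsequence on which the variance converges to $\sigma^2$. By passing to further subsequences we may assume that $\fQ=\fQ(P_n)$ converges. Define $I_j,G_j$ by \eqref{eq:IG}, now with $u=1+s_1/\sqrt k$ and $q=\alpha+s_2/\sqrt{k'}$. Their counterparts for the shocks are the iid variables
\[
\widetilde I_i(\s)=\one(Z_i\|\Phi_i\|_{p(q)}>ux),\qquad\widetilde G_i(\s)=f(\Phi_i)\widetilde I_i(\s),\qquad1\le i\le mb.
\]
We claim that, for each fixed $\s$,
\begin{equation}\label{eq:L1}
\E\Big|\sum_jG_j(\s)-\sum_i\widetilde G_i(\s)\Big|\le Ck(\varepsilon_n+x^{-\alpha\rho})=o(\sqrt k).
\end{equation}
Taking $f\equiv1$ then gives the same bound for the indicators.

For large $n$ we have $p(q)\ge1$ and $u\in[1/2,2]$. So only heavy blocks and big shocks contribute, and the unmatched ones contribute at most $U$. For $i\in\mathcal S$, scale invariance and \eqref{eq:adm} give
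\[
|f(\B_{j(i)})-f(\Phi_i)|\le C(N_i/x_0+\delta_i).
\]
The sum of these bounds over all big shocks has mean at most $Cx^{-\alpha}n\varepsilon_n\le Ck\varepsilon_n$. Next put $y=ux/\|\Phi_i\|_{p(q)}\in[x/(2\Psi),2x]$. If $I_{j(i)}(\s)\ne\widetilde I_i(\s)$, then $|Z_i-y|\le N_i+\delta_iZ_i$. When $\delta_i\le1/2$, this implies $|Z_i-y|\le2N_i+2\delta_iy$. Conditioning on $N_i$ and $\Phi_i$ and using \eqref{eq:anti},
\[
\P\big(i\in\mathcal S,\ I_{j(i)}(\s)\ne\widetilde I_i(\s)\big)\le Cx^{-\alpha}(\E N_i/x+\delta_i+x^{-\alpha\rho}).
\]
When $\delta_i>1/2$ this bound is trivial. Summing over $i$ and using \eqref{eq:negl} proves \eqref{eq:L1}.

By \eqref{eq:hall}, \eqref{eq:target} and the Lipschitz continuity of $q\mapsto\|\Phi\|_{p(q)}$,
\[
\frac1k\sum_i\E\widetilde G_i(\s)=u^{-\alpha}\fQ+O(|q-\alpha|+x^{-\alpha\rho})=u^{-\alpha}\fQ+o(k^{-1/2}),
\]
and likewise for $\widetilde I_i$. For $\s\in[-K,K]^2$ we have $|\widetilde G_i(\s)-\widetilde G_i(0)|\le\widetilde I_i(-K,-K)-\widetilde I_i(K,K)$. So the sum of these independent increments has variance $O(\sqrt k)=o(k)$. With \eqref{eq:L1}, this verifies the assumptions of Lemma~\ref{lem:invert} for $k^{-1}\sum_jI_j$ and $k^{-1}\sum_jG_j$, with $r=k$, $\mu=\lim\fQ(P_n)$ and $\Delta_0=\Delta_1=0$. We take $\hat s_1=\sqrt k(T/x-1)$ and $\hat s_2=\sqrt{k'}(\ha-\alpha)$, which is $O_\P(1)$ by Lemma~\ref{lem:hill}. Using \eqref{eq:L1} once more at $\s=0$,
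\[
\sqrt k\Big(\frac1k\sum_jG_j(\hat\s)-\fQ\Big)=\frac1{\sqrt k}\sum_i(f(\Phi_i)-\fQ)\widetilde I_i(0)+o_\P(1).
\]
The summands on the right are iid and bounded. By \eqref{eq:hall}, their sum has mean $o(\sqrt k)$ and variance $k\sigma^2+o(k)$. Lindeberg's theorem gives the limit $\mathcal N(0,\sigma^2)$.

It remains to replace $f$ by $f_{\ha}$. With probability tending to one, all selected blocks are heavy. Then, by \eqref{eq:adm}, the replacement changes $\sum_jG_j(\hat\s)$ by at most
\[
U+C\sum_{i=1}^{mb}\one(Z_i>x_0)\big(|\ha-\alpha|+N_i/x_0+\delta_i\big)=O_\P\big(k\varepsilon_n+k/\sqrt{k'}\big)=o_\P(\sqrt k).
\]
This completes both proofs.\qed

\subsection{Proof of Theorem~\ref{thm:optimal}(ii)}
We return to the original notation. Let $\phi^+$ and $\phi^-$ be shapes with moduli $(1)$ and $(1,1)$, starting at lag zero. For $\delta\in(0,1/2]$ define $y$ by $y^{-\alpha\rho}=\delta$. Under $P_\delta$, let $\P(Z>z)=z^{-\alpha}$ for $z\ge1$, and
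\[
\P(\Phi=\phi^\pm\mid Z)=\tfrac12\big(1\pm\delta\one(Z>y)\big).
\]
Under $P_0$, the shock has the same law, and the two shapes are equally likely and independent of it. Clearly $P_0\in\cP$. Under $P_\delta$, for $z\ge1$,
\[
\P(Z>z\mid\Phi=\phi^\pm)=\frac{z^{-\alpha}\pm\delta(z\vee y)^{-\alpha}}{1\pm\delta y^{-\alpha}}.
\]
Take $\Lambda=(1\pm\delta)/(1\pm\delta y^{-\alpha})\in[1/2,3/2]$. The error in \eqref{eq:hall} is at most $2\delta z^{-\alpha}\one(z<y)\le2z^{-\alpha(1+\rho)}$, so $P_\delta\in\cP$. By \eqref{eq:target},
\[
\fQ(P_\delta)=\frac{(1+\delta)f(\phi^+)+2^{\alpha/p}(1-\delta)f(\phi^-)}{(1+\delta)+2^{\alpha/p}(1-\delta)}=\fQ(P_0)+c_1\delta+O(\delta^2)
\]
with $c_1\ne0$. We treat $c_1>0$, the other case being symmetric.

The $\chi^2$-divergence between the two laws of $(Z,\Phi)$ is $\delta^2y^{-\alpha}=\delta^{2+1/\rho}$, and it bounds their Kullback--Leibler divergence. The sample is a function of $n+1$ independent pairs. By Pinsker's inequality, its two laws are within total variation distance $((n+1)\delta^{2+1/\rho})^{1/2}$.

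Suppose that $\widetilde f$ exists. Pass to a subsequence on which $k\ge ck^*$ and $\sqrt k(\widetilde f-\fQ(P_0))$ converges in distribution under $P_0$. Take $\delta=\eta/\sqrt k$ with $\eta\in(0,1)$ fixed. The distance above is then at most $C\eta^{1+1/(2\rho)}$. Consider the event
\[
\big\{\sqrt k(\widetilde f-\fQ(P_0))>c_1\eta/2\big\}.
\]
Under $P_\delta$, its probability has lower limit at least $1/2$. Under $P_0$, its limiting probability is at most $1/2-c_2\eta$, with $c_2>0$ independent of $\eta$. Hence $c_2\eta\le C\eta^{1+1/(2\rho)}$, which is false for small $\eta$.\qed

\subsection{Proof of Proposition~\ref{prop:barrier}}
Put $x=(n/k)^{1/\alpha}$ and fix $q\in(\alpha(1-\eta),\alpha)$, so that $b=o(x^q)$. In each of the models, $\|\B_1\|_q^q\le2^{q+1}\sum_{i=0}^bZ_i^q$. Apply Lemma~\ref{lem:small} to the variables $Z_i^q$, which have tail index $\alpha/q>1$. With a union bound, it gives
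\[
\P(\|\B_1\|_q>Mx)\le CbM^{-\alpha}x^{-\alpha},\qquad M\ge1.
\]
The expected number of blocks with $\|\B_j\|_q>Mx$ is thus at most $CM^{-\alpha}k$. By Markov's inequality we can fix $M\ge1$ such that the event $\Omega_n=\{T\le Mx,\ q\le\ha\le2\alpha\}$ has probability at least $1/2$ for large $n$. Write $f_{q'}=\omega_{1,q'}-\omega_{2,q'}$.

For $X_t=Z_t$ we have $\pi_1=1$. Let $E_j$ be the event that two values of $\B_j$ lie in $(Mx,2Mx]$ and all the others are at most $Mx$. Then $\P(E_j)\ge c(bk/n)^2$. On $E_j\cap\Omega_n$, the block is selected and $f_{\ha}(\B_j)\le1-2^{-2\alpha}$.

For the second model, with the sum or the maximum, we have $\pi_1=0$. Let
\[
E_j=\Big\{Z_{jb}>2Mx,\quad2^{q+1}\sum_{i=(j-1)b}^{jb-1}Z_i^q\le x^q\Big\}.
\]
By independence and Markov's inequality, $\P(E_j)\ge ck/n$. On $E_j$, the last entry of $\B_j$ exceeds $2Mx$, and the other entries have $\ell^q$-norm at most $x$. So on $E_j\cap\Omega_n$ the block is selected and $f_{\ha}(\B_j)\ge(1-2^{-q})/2$.

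At most $k$ blocks are selected, and $0\le f_{\ha}\le1$. In both cases we therefore have $|\widehat\pi_1-\pi_1|\ge cN/k$ on $\Omega_n$, where $N=\sum_{j\text{ odd}}\one_{E_j}$. The variable $N$ is binomial. Its mean is at least $ck\cdot bk/n$ in the first case and $ck/b$ in the second. If $\E N\ge c\sqrt k$ along a subsequence, then $N/\E N\toP1$ there, which contradicts $\sqrt k(\widehat\pi_1-\pi_1)\toP0$. Hence $\sqrt k\,bk/n\to0$ and $\sqrt k/b\to0$. Their product is $k^2/n$, so $k=o(\sqrt n)$.\qed

\begin{thebibliography}{99}

\bibitem{BS}
{\sc Basrak, B. and Segers, J.} (2009)
Regularly varying multivariate time series.
{\em Stochastic Process. Appl.} {\bf 119}, 1055--1080.

\bibitem{Be}
{\sc Bennett, G.} (1962)
Probability inequalities for the sum of independent random variables.
{\em J. Amer. Statist. Assoc.} {\bf 57}, 33--45.

\bibitem{BMW}
{\sc Buritic\'a, G., Mikosch, T. and Wintenberger, O.} (2023)
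Large deviations of $\ell^p$-blocks of regularly varying time series and applications to cluster inference.
{\em Stochastic Process. Appl.} {\bf 161}, 68--101.

\bibitem{BW}
{\sc Buritic\'a, G. and Wintenberger, O.} (2022)
On the asymptotics of extremal $\ell^p$-blocks cluster inference.
arXiv:2212.13521. Numbers and formulas quoted here refer to the arXiv version.

\bibitem{ChK}
{\sc Chen, Z. and Kulik, R.} (2023)
Asymptotic expansions for blocks estimators: PoT framework.
arXiv:2309.03163.

\bibitem{CK1}
{\sc Cissokho, Y. and Kulik, R.} (2021)
Estimation of cluster functionals for regularly varying time series: sliding blocks estimators.
{\em Electron. J. Stat.} {\bf 15}, 2777--2831.

\bibitem{CK2}
{\sc Cissokho, Y. and Kulik, R.} (2022)
Estimation of cluster functionals for regularly varying time series: runs estimators.
{\em Electron. J. Stat.} {\bf 16}, 3561--3607.

\bibitem{DaR}
{\sc Davis, R.A. and Resnick, S.I.} (1985)
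Limit theory for moving averages of random variables with regularly varying tail probabilities.
{\em Ann. Probab.} {\bf 13}, 179--195.

\bibitem{Dr}
{\sc Drees, H.} (2011)
Bias correction for estimators of the extremal index.
arXiv:1107.0935.

\bibitem{DJN}
{\sc Drees, H., Jan{\ss}en, A. and Neblung, S.} (2021)
Cluster based inference for extremes of time series.
{\em Stochastic Process. Appl.} {\bf 142}, 1--33.

\bibitem{DN}
{\sc Drees, H. and Neblung, S.} (2021)
Asymptotics for sliding blocks estimators of rare events.
{\em Bernoulli} {\bf 27}, 1239--1269.

\bibitem{DR}
{\sc Drees, H. and Rootz\'en, H.} (2010)
Limit theorems for empirical processes of cluster functionals.
{\em Ann. Statist.} {\bf 38}, 2145--2186.

\bibitem{Gh}
{\sc Ghosh, J.K.} (1971)
A new proof of the Bahadur representation of quantiles and an application.
{\em Ann. Math. Statist.} {\bf 42}, 1957--1961.

\bibitem{HW}
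{\sc Hall, P. and Welsh, A.H.} (1984)
Best attainable rates of convergence for estimates of parameters of regular variation.
{\em Ann. Statist.} {\bf 12}, 1079--1084.

\bibitem{Hs}
{\sc Hsing, T.} (1993)
On some estimates based on sample behavior near high level excursions.
{\em Probab. Theory Related Fields} {\bf 95}, 331--356.

\bibitem{KS}
{\sc Kulik, R. and Soulier, P.} (2020)
{\em Heavy-Tailed Time Series.}
Springer, New York.

\bibitem{Rio}
{\sc Rio, E.} (2017)
{\em Asymptotic Theory of Weakly Dependent Random Processes.}
Springer, Berlin.

\bibitem{RLH}
{\sc Rootz\'en, H., Leadbetter, M.R. and de Haan, L.} (1998)
On the distribution of tail array sums for strongly mixing stationary sequences.
{\em Ann. Appl. Probab.} {\bf 8}, 868--885.

\bibitem{SW}
{\sc Smith, R.L. and Weissman, I.} (1994)
Estimating the extremal index.
{\em J. Roy. Statist. Soc. Ser. B} {\bf 56}, 515--528.

\end{thebibliography}
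\end{document}
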